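\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\head}[1]{\section*{\normalsize\underline{\textbf{#1}}:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Wormhole geometry from a single grain of exotic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give exact static wormhole solutions of the Einstein--Maxwell
equations in which all the matter lies in one ball. At fixed throat area,
the ball can be made arbitrarily small and its density, pressures and
charge density arbitrarily weak. The spacetime is smooth, complete and
asymptotically flat with positive mass, and outside the ball it is given
by elementary functions. A second solution describes a vacuum wormhole
held open by a single point source. With shells of ordinary charged
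matter, the first solution also yields wormholes with both mouths in one
universe that obey the achronal averaged null energy condition.
\end{abstract}

\head{Introduction}

Since the work of Morris and Thorne \cite{MT}, much effort has gone into
reducing the exotic matter, that is, matter violating the null energy
condition (NEC), which a traversable wormhole requires. Rahaman, Kalam and
Rahman \cite{RKR} combined anisotropic matter with an electric field and
stated that in their solution the NEC fails only at the throat.

That statement cannot hold. For their metric, with constant redshift and
shape function $b(r)$, the electric field cancels from the radial NEC and
\[
8\pi(\rho+p_r)=\frac1r\Big(\frac br\Big)' .
\]
Since $b/r$ falls from $1$ to $0$, this is negative on an open shell.
More generally, topological censorship forbids a globally hyperbolic,
asymptotically flat traversable wormhole that obeys the NEC \cite{FSW},
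and for a smooth metric the set where the NEC fails is open. This set
therefore always contains a ball. The most one can hope for is that it is
contained in an arbitrarily small ball while the throat stays large. We
show that this is possible.

In all earlier constructions known to us, the exotic region is at least as
long as the throat is wide. Visser, Kar and Dadhich \cite{VKD} and
Kuhfittig \cite{Ku} made a volume integral of the violation arbitrarily
small, but their matter covers the whole throat. Visser confined it to the
edges of a polyhedron \cite{V89}. In ring wormholes it forms a loop around
the throat, either singular \cite{ring,Cl,GV} or smoothed \cite{Ma}. In
Einstein--Dirac--Maxwell wormholes the spinor field fills the throat
\cite{EDM}. Maldacena, Milekhin and Popov showed by matched approximations
that a weak Casimir energy, spread along all the field lines, can hold a
nearly extremal throat open \cite{MMP}. Fu, Grado-White and Marolf placed
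the negative energy on a string threading a perturbative, time-dependent
wormhole \cite{FGM}. Wormholes with NUT charge avoid exotic matter, but
have closed timelike curves and are only locally asymptotically flat
\cite{NUT}.

Here the exotic region shrinks in all three directions, and its stresses
tend to zero as well (Theorem 1). We also replace the singular ring of the
vacuum wormhole by a point (Theorem 2), and put both mouths in one
universe (Theorem 3). The sensitivity of a nearly extremal throat to weak
sources is an idea taken from \cite{MMP}. Our starting points are the ring
solutions of \cite{ring,Cl,GV} and Sommerfeld's two-sheeted Green function
\cite{So}. A phantom field filling all of space is known to cancel the
ring singularity \cite{GV}. The new step is to cancel it with the field of
a point source.

\head{Basic equations for the wormhole geometry}

Newton's constant and the speed of light are set to one. The unit of
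length is arbitrary, so every solution can be scaled to any size. We write
\begin{equation}\label{metric}
ds^2=-V^{-2}dt^2+V^2\gamma,\qquad F=d\Phi\wedge dt ,
\end{equation}
where $V>0$, $\Phi$ and the three-metric $\gamma$ do not depend on $t$.
The proper spatial metric is $h=V^2\gamma$. Derivatives, traces and
orthonormal components refer to $\gamma$. The electric field has strength
$|\nabla\Phi|$.

For static anisotropic matter with density $\rho$, pressure tensor
$p_{ij}$ and charge density $\sigma$, the Einstein--Maxwell equations are
\begin{align}
8\pi V^2p_{ij}&=\mathcal E_{ij}-\tfrac12\delta_{ij}\tr\mathcal E,
 \label{p}\\
8\pi V^2\rho&=-2\Delta\ln V-2V^2|\nabla\Phi|^2+\tfrac12\tr\mathcal E,
 \label{rho}\\
4\pi V^3\sigma&=\nabla\cdot(V^2\nabla\Phi),\label{sigma}
\end{align}
where
\[
\mathcal E=\Ric(\gamma)-2V^{-2}dV\otimes dV+2V^2d\Phi\otimes d\Phi .
\]
The force balance of the matter follows from the Bianchi identity. The
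effective stress tensor is the sum of the matter and Maxwell tensors. The
Maxwell tensor obeys the null, weak, dominant and strong energy
conditions.

Suppose that $h$ is complete and $V$ lies between two positive constants.
Then there is no horizon. The optical metric $V^2h$ is complete, so the
spacetime is globally hyperbolic. Conservation of energy bounds
$|\dot t|$ and the $h$-speed of each geodesic, so the spacetime is also
geodesically complete. We call a smooth spacetime with these properties
\emph{regular}. The \emph{throat area} is the infimum of the areas of
closed surfaces that separate the two sides of the wormhole.

\head{Solutions}

Space is $\Sigma=\mathbb R\times S^2$, with coordinates $x,\theta,\phi$.
Put
\[
y=\cos\theta,\quad X=1+x^2,\quad Y=1-y^2,\quad Z=x^2+y^2,\quad R^2=x^2+Y .
\]
The matter will sit near the point $P$ given by $x=0$, $y=1$. We make
three choices.

\medskip\noindent
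(a) The three-metric is
\begin{equation}\label{gamma}
\gamma=e^{2K(x,y)}(dx^2+X\,d\theta^2)+X\sin^2\theta\,d\phi^2 .
\end{equation}

\textbf{Argument:} This is the Weyl form, with Weyl coordinates
$\varrho=\sqrt{XY}$, $z=xy$ and Weyl function $k=K-\frac12\ln(Z/X)$. Since
$e^{2K}d\theta^2+\sin^2\theta\,d\phi^2=d\Omega^2+Y^{-1}(e^{2K}-1)dy^2$,
the metric is smooth wherever $K/Y$ is smooth. This includes the two axes
$y=\pm1$ and the ring $x=y=0$.

\medskip\noindent
(b) The potentials depend on one function $\psi(x,y)$, in one of two ways:
\[
\text{I:}\quad V=\cos\psi,\ \ \Phi=\tan\psi,\ \ \kappa=-1;\qquad\quad
\text{II:}\quad V=e^{-\psi},\ \ \Phi=0,\ \ \kappa=1 .
\]

\textbf{Argument:} In both cases
$\mathcal E=\Ric(\gamma)-2\kappa\,d\psi\otimes d\psi$. By
(\ref{p})--(\ref{sigma}), there is no matter where $\mathcal E=0$ and
$\Delta\psi=0$. These conditions reduce to Weyl's equations
(Eq.~(3.2) of \cite{GV}): $\psi$ is harmonic in flat space,
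$k_\varrho=\kappa\varrho(\psi_\varrho^2-\psi_z^2)$ and
$k_z=2\kappa\varrho\psi_\varrho\psi_z$. In our coordinates they read
\begin{gather}
(X\psi_x)_x+(Y\psi_y)_y=0,\label{lap}\\
ZK_x=\frac YX\big(xS-2\kappa yX^2\psi_x\psi_y\big),\qquad
ZK_y=yS+2\kappa xXY\psi_x\psi_y,\label{Keq}
\end{gather}
where $S=1+\kappa X(X\psi_x^2-Y\psi_y^2)$.

\medskip\noindent
(c) Define
\begin{equation}\label{G}
G=\int_0^\infty\frac{ds}{s^2-2ys+X}
 =\frac1R\Big(\frac\pi2+\arctan\frac yR\Big),
\qquad H=G_y,\qquad J=G_{yy},
\end{equation}
and take
\begin{equation}\label{psi}
\text{I:}\quad\psi=(1-\epsilon)\arctan x+\epsilon\,xH,\qquad\qquad
\text{II:}\quad\psi=G ,
\end{equation}
where $\epsilon>0$ is a small constant.

\textbf{Argument:} $G$ is Sommerfeld's potential of a monopole at $P$, and
$xH$ is that of a dipole. The integral shows that $G,H,J$ are positive and
analytic on $\Sigma\setminus\{P\}$. On the ring, where $Z=0$, a smooth $K$
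requires $S=\psi_x\psi_y=0$. Since $H(0,0)=1$, both functions in
(\ref{psi}) meet this requirement. Without the dipole, case I would be
Cl\'ement's singular ring wormhole \cite{Cl}.

\medskip
With these choices the field equations integrate in closed form.

\begin{proposition}
On $\Sigma\setminus\{P\}$, equations (\ref{lap}) and (\ref{Keq}) are
solved by (\ref{psi}) together with
\begin{align}
\text{\rm I:}\quad K&=-2\epsilon YH
 +\epsilon^2\Big[Y(2Z+Y)H^2-\tfrac14Y^2R^2J^2\Big],\label{KI}\\
\text{\rm II:}\quad K&=-\tfrac12Y\big(G^2+R^2H^2\big).\label{KII}
\end{align}
\end{proposition}

\begin{proof}
Differentiating (\ref{G}) gives the first identity in each of the
following rows. The others follow by differentiation in $y$.
\begin{gather}
R^2H=1+yG,\qquad R^2J=G+3yH,\qquad R^2J_y=4H+5yJ,\label{id1}\\
XG_x=-x(G+yH),\quad XH_x=-x(2H+yJ),\quad XJ_x=-x(3J+yJ_y).\label{id2}
\end{gather}

\emph{Case II.} These identities give $(XG_x)_x=x^2J-G-yH$ and
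$(YG_y)_y=YJ-2yH$. The sum is $R^2J-G-3yH=0$, which is (\ref{lap}).
Differentiating (\ref{KII}) gives
\[
K_x=\frac{xY}X\big[(G+yH)^2+XH^2\big],\qquad
K_y=yG^2-2YGH+y(Z-1)H^2 .
\]
On the right of (\ref{Keq}), use $1=(R^2H-yG)^2$ to write
\[
S=(R^2H-yG)^2+x^2(G+yH)^2-XYH^2,\qquad X\psi_x\psi_y=-x(G+yH)H .
\]
Collecting the coefficients of $G^2$, $GH$ and $H^2$ gives $Z$ times the
expressions above.

\emph{Case I.} By (\ref{id1}), $1=(R^2+3y^2)H-yR^2J$. Hence
\begin{equation}\label{A}
X\psi_x=1+\epsilon A,\qquad \psi_y=\epsilon xJ,\qquad A=yYJ-2ZH .
\end{equation}
By (\ref{id2}) and the last identity in (\ref{id1}),
\[
XA_x=x\big[-4YH+y(2Z-3Y)J-y^2YJ_y\big]=-xX(YJ)_y ,
\]
which is (\ref{lap}). Differentiating (\ref{KI}) gives
\begin{align*}
K_x&=\frac{xY}X\Big\{\epsilon(4H+2yJ)
 +\epsilon^2\big[-4ZH^2-4yZHJ+Y(Z+1)J^2\big]\Big\},\\
K_y&=\epsilon(4yH-2YJ)+\epsilon^2\big[-4yZH^2+4YZHJ+yY(Z-1)J^2\big].
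\end{align*}
On the right of (\ref{Keq}), insert
\[
S=-2\epsilon A+\epsilon^2(x^2XYJ^2-A^2),\qquad
X\psi_x\psi_y=\epsilon xJ(1+\epsilon A).
\]
Collecting the coefficients of $H$, $J$, $H^2$, $HJ$ and $J^2$ again gives
$Z$ times these expressions.
\end{proof}

In both cases $K/Y$ is analytic away from $P$. There is thus no ring
singularity and no strut, and the field equations hold on the ring and the
axes by continuity. On each end, $G,H,J$ are smooth in $(1/x,y)$ up to
$1/x=0$, and
\begin{equation}\label{asym}
G=\frac{\pi}{2|x|}+O(x^{-2}),\quad H=\frac1{x^2}+O(|x|^{-3}),\quad
J=O(|x|^{-3}),\quad \frac KY=O(x^{-2}).
\end{equation}

\head{Wormhole structure}

\noindent\textbf{A small and weak source.}
Fix $0<\delta<1$ and let $B=\{x^2+\theta^2\le\delta^2\}$. Choose a smooth
function $0\le\chi(x,y)\le1$, even in $x$, which vanishes near $P$ and
equals $1$ outside $B$. In solution I, replace $\psi$ and $K$ by
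\begin{equation}\label{cut}
\psi=(1-\epsilon)\arctan x+\epsilon\chi xH
\qquad\text{and}\qquad \chi K .
\end{equation}
We keep the name $K$ for the second function. The matter in $B$ is given
by (\ref{p})--(\ref{sigma}). Below, $C$ and the $O$-terms may depend on
$\delta$ and $\chi$, but not on $\epsilon$.

\begin{theorem}
For each $\delta$ and all sufficiently small $\epsilon>0$, this spacetime
has the following properties.
\begin{enumerate}
\item[(i)] It is a regular static wormhole with throat area
$4\pi+O(\epsilon)$. It has two asymptotically flat ends, each with charge
of magnitude $Q=1-2\epsilon$ and mass $M=Q\cos(\pi\epsilon/2)$.
\item[(ii)] Outside $B$ it solves the source-free Einstein--Maxwell
equations, so all four energy conditions hold there. The proper diameter
of $B$ is at most $3\delta$, and
$|\rho|+|p_{ij}|+|\sigma|\le C\epsilon$ in $B$.
\item[(iii)] The effective energy density of static observers is positive
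everywhere. The NEC fails only in $B$, and only for directions within an
angle $C\sqrt\epsilon$ of $\pm\partial_x$. If $p_x$ is the pressure along
$\partial_x$, then
\begin{equation}\label{amount}
\int_B(\rho+p_x)\,\frac{dx\,d\Omega}{X}=-\pi\epsilon+O(\epsilon^2).
\end{equation}
\item[(iv)] The curvature in the static frame is bounded by a constant
independent of $\delta$ and $\epsilon$. A traveller falling along the axis
$\theta=\pi$ crosses the wormhole without meeting matter. The tidal forces
on this route obey such a bound at every speed.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $n=\sin(\pi\epsilon/2)$. The function $\psi$ is odd in $x$ and
non-negative for $x\ge0$. By (\ref{asym}),
$\chi|x|H\le C\arccot|x|$ on all of $\Sigma$. Therefore
\[
\frac\pi2-|\psi|\ \ge\ \frac{\pi\epsilon}2+(1-C\epsilon)\arccot|x| .
\]
The sine is increasing and concave on $[0,\pi/2]$, and
$\sin\arccot|x|=X^{-1/2}$. It follows that
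\begin{equation}\label{Vb}
n\le V\le1,\qquad V\ge(1-C\epsilon)X^{-1/2}.
\end{equation}
Since $|K|\le C\epsilon$, the spacetime is regular and
\begin{equation}\label{hb}
h\ge(1-C\epsilon)\big(X^{-1}dx^2+d\Omega^2\big).
\end{equation}

A surface separating the ends meets every line of constant
$(\theta,\phi)$, so it projects onto the whole of $S^2$. By (\ref{hb}) its
area is at least $4\pi(1-C\epsilon)$. The sphere $x=0$ has area
$\int e^Kd\Omega=4\pi+O(\epsilon)$. This gives the throat area.

The fields (\ref{metric}) keep their form under the rescaling
\begin{equation}\label{hat}
\hat t=t/n,\qquad\hat V=V/n,\qquad\hat\gamma=n^2\gamma,\qquad
\hat\Phi=n\Phi .
\end{equation}
Let $r=n|x|$. By (\ref{asym}),
$|\psi|=(1-\epsilon)\pi/2-Q/|x|+O(x^{-2})$. So, at fixed $\epsilon$ and as
$r\to\infty$, we have $\hat V=1+M/r+O(r^{-2})$, and $\hat\gamma$ is
Euclidean up to $O(r^{-2})$. Both ends are thus asymptotically flat with
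mass $M$. The electric flux is that of $V^2\nabla\Phi=\nabla\psi$, which
is $4\pi Q$.

(ii) The first statement is the Proposition. On $B$ the fields depend
smoothly on $\epsilon$ down to $\epsilon=0$. At $\epsilon=0$ they form the
Bertotti--Robinson solution
\[
ds^2=-X\,dt^2+X^{-1}dx^2+d\Omega^2,\qquad\Phi=x ,
\]
which has no matter, and in which $B$ has diameter at most $2\delta$. The
remaining statements follow.

(iii) Outside $B$ the function $A$ in (\ref{A}) is bounded. Hence
$\psi_x>0$, and the Maxwell energy density is positive. In $B$ the
effective tensor differs by $O(\epsilon)$ from that of a unit electric
field along $\partial_x$. Its energy density is therefore
$1/8\pi+O(\epsilon)$. For a null vector $\ell$ of unit energy, at an angle
$\alpha$ to $\partial_x$, it gives
$8\pi T(\ell,\ell)=2\sin^2\alpha+O(\epsilon)$. This proves the first two
statements.

For any metric of the form (\ref{gamma}),
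\[
\Ric_{xx}=-2X^{-2}-K_{xx}-X^{-1}(YK_y)_y .
\]
Equations (\ref{p}) and (\ref{rho}) give
\[
8\pi V^2(\rho+p_x)=2\tan\psi\,\Delta\psi+e^{-2K}\big(\Ric_{xx}+2\psi_x^2\big).
\]
Write $\psi=\arctan x+\epsilon\psi_1$ and
$K=\epsilon K_1+O(\epsilon^2)$. Expanding, we find
\[
8\pi(\rho+p_x)=\epsilon\big[Xf_{xx}+(Yf_y)_y\big]+O(\epsilon^2),
\]
where
\[
f=2x\psi_1-K_1=2\chi R^2H-2x\arctan x .
\]
The bracket vanishes outside $B$, so we may integrate it over all of
$\Sigma$. Its second term integrates to zero on each sphere, and
$f_x\to\mp\pi$ as $x\to\pm\infty$. This gives (\ref{amount}).

(iv) For $j=1,2$, equation (\ref{asym}) gives
$|\nabla^j\psi_1|\le CX^{-(j+1)/2}$. For $j=0,1,2$ it gives
$|\nabla^j(K/Y)|\le C\epsilon X^{-1-j/2}$. Together with (\ref{Vb}), this
bounds the curvature of $\gamma$, $|\nabla^2\ln V|$ and $|\nabla\ln V|^2$
by an absolute constant times $1/X$, once $\epsilon$ is small enough. The
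static-frame curvature is $V^{-2}$ times a linear combination of such
terms, and $V^{-2}\le2X$. It is therefore uniformly bounded.

The axis $\theta=\pi$ misses $B$, and by symmetry a traveller can fall
freely along it. The normalized lapse $n/V$ is at most $1$, so a traveller
who arrives from infinity does not turn back. Take a static frame with
$e_1$ along the axis. By symmetry, the only independent curvature
components there are $R_{0101}$, $R_{2323}$, $R_{0202}=R_{0303}$ and
$R_{1212}=R_{1313}$. The electric field is axial, so
$2(R_{0202}+R_{1212})=8\pi T(e_0+e_1,e_0+e_1)=0$. At speed $w$ the
longitudinal tide is $R_{0101}$, and the transverse tide is
$(R_{0202}+w^2R_{1212})/(1-w^2)=R_{0202}$. Neither depends on $w$.
\end{proof}

Choosing first $\delta$ and then $\epsilon$ makes the size and the
strength of the source as small as desired. The price is a large redshift,
since the normalized lapse at $x=0$ is $n\approx\pi\epsilon/2$. The next
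solution needs no redshift well and no electric field.

\bigskip\noindent\textbf{A point source in vacuum.}
Written out, solution II is
\begin{equation}\label{vac}
ds^2=-e^{2G}dt^2+e^{-2G}\Big[e^{-Y(G^2+R^2H^2)}(dx^2+X\,d\theta^2)
 +X\sin^2\theta\,d\phi^2\Big].
\end{equation}
Near $P$ we have $G\sim\pi/R$, as for a Curzon particle of negative mass.

\begin{theorem}
The metric (\ref{vac}) is an analytic vacuum solution on
$\mathbb R\times(\Sigma\setminus\{P\})$. It has two asymptotically flat
ends of mass $-\pi/2$, and the metric completion of its spatial slice adds
a single point. For every $\delta>0$ there is a regular static wormhole
that equals (\ref{vac}) outside one ball of proper diameter and volume
less than $\delta$. Its lapse is everywhere at least $1$, and its throat
area exceeds $1/25$.
\end{theorem}

\begin{proof}
The Proposition and (\ref{asym}) give the field equations and the masses.
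For $L>2$ let $B_L=\{G\ge L\}\cup\{P\}$. By the integral in (\ref{G}), $G$
decreases strictly with $|x|$ and with $\theta$. Thus $B_L$ is a ball,
star-shaped about $P$ in the coordinates
$(x,\theta\cos\phi,\theta\sin\phi)$. For $y\le0$ we have
\begin{equation}\label{south}
G\le G(x,0)\le\pi/2,\qquad R^2H^2\le XH(x,0)^2=1/X\le1 .
\end{equation}
Also $G\le\pi/R$ everywhere. So $B_L$ lies in the fixed compact set
$|x|\le\pi/2$, $y\ge0$.

Let $0\le\chi(G)\le1$ be smooth, equal to $1$ for $G\le L$ and to $0$ for
$G\ge L+1$. Replace $\psi$ by $\chi G+(1-\chi)(L+1)$ and $K$ by $\chi K$.
The new spacetime is regular, has lapse $e^\psi\ge1$, and is unchanged
outside $B_L$. Since $K\le0$, both the old and the new metric obey
\[
h\le e^{-2L}(dx^2+X\,d\Omega^2)\qquad\text{on }B_L .
\]
The diameter and volume of $B_L$ are therefore $O(e^{-L})$ and
$O(e^{-3L})$. Letting $L\to\infty$ proves the smallness of the ball and
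the statement about the completion.

A separating surface projects onto the whole hemisphere $y\le0$. Its area
element there is at least $e^{K-2G}d\Omega$. By (\ref{south}), its area is
at least $2\pi\exp(-\pi-\pi^2/8-1/2)>1/25$.
\end{proof}

\bigskip\noindent\textbf{Both mouths in one universe.}
The achronal averaged null energy condition requires
$\int T(\ell,\ell)\,d\lambda\ge0$ on every complete null geodesic that has
no two timelike separated points. Graham and Olum proposed it as a
restriction that self-consistent quantum fields obey \cite{GO}. It
excludes wormholes between different universes, but allows long wormholes
within one universe \cite{MMP}. We now construct such wormholes from
solution I. The mouths are held in equilibrium by extremally charged
shells, an idea used with thin shells by Schein and Aichelburg \cite{SA}.

\begin{theorem}
Take a finite connected graph with at least one edge, loops allowed, and
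fix $\delta$. For all sufficiently small $\epsilon>0$ there is a regular
static solution of (\ref{p})--(\ref{sigma}) with one asymptotically flat
end for each vertex and one tunnel for each edge. Each tunnel is the
region $|x|\le1/n$ of Theorem 1. Outside the balls $B$, one per tunnel,
the matter obeys all four energy conditions. If the graph has a single
vertex, no complete achronal null geodesic meets any of the balls, and so
the achronal averaged null energy condition holds.
\end{theorem}

\begin{proof}
\emph{Step 1: the exterior.} Let $\gamma_E$ be the Euclidean metric. For
$\gamma=\gamma_E$ and $\Phi=\pm1/V$, equations (\ref{p})--(\ref{sigma})
give Majumdar--Papapetrou dust:
\[
p_{ij}=0,\qquad \rho=\pm\sigma=-\Delta V/(4\pi V^3).
\]
Choose a smooth function $\mu(r)$ that is positive on $(1,3)$, zero
elsewhere and non-decreasing on $[1,2]$, with $\int r\mu\,dr<1$. Solve
$(r^2\eta')'=r^2\mu$ with $\eta=0$ for $r\le1$. The monotonicity of $\mu$
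gives
\begin{equation}\label{eta}
|\eta|+|\eta'|+|\eta''|\le5\mu\qquad\text{on }[1,2].
\end{equation}
Put $V_0=1+1/r$ and $v=V_0-\eta$. Then $\Delta v=-\mu$ and $v>c_1$, where
$c_1=1-\int r\mu\,dr>0$. For $r\ge3$ we have $v=c_1+c_2/r$, with $c_2>0$.

For each vertex take a copy of $\mathbb R^3$, with one centre for each
edge-end at that vertex. Let the centres be at least $d>6$ apart, and let
$r_j$ be the distance to the $j$th centre. Choose a smooth cutoff
$0\le\zeta\le1$, equal to $1$ for $r\le2$ and to $0$ for $r\ge5/2$. Set
\[
V=c_1+\sum_j\big(v(r_j)-c_1\big)
 -\sum_j\zeta(r_j)\sum_{i\ne j}\frac{c_2}{r_i},\qquad\Phi=\frac1V .
\]
Then $V\ge c_1$, and $V=v(r_j)$ for $r_j\le2$. In the layers
$2\le r_j\le5/2$ we have $\Delta V=-\mu(r_j)+O(1/d)$, and elsewhere
$\Delta V=-\sum_j\mu(r_j)$. Fix $d$ so large that $\Delta V\le0$
everywhere. The exterior is then asymptotically flat, and its only matter
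is dust of non-negative density.

\emph{Step 2: attaching the tunnels.} Use the variables (\ref{hat}) and
$r=n|x|$. As $\epsilon\to0$, equations (\ref{asym}) and (\ref{cut}) give
\[
(\hat V,\hat\gamma,\hat\Phi)\longrightarrow(V_0,\gamma_E,\pm1/V_0)
\]
with all derivatives on $1/2\le r\le2$. The sign is that of $x$. Let
$\beta(r)$ be a smooth cutoff, equal to $1$ for $r\le5/4$ and to $0$ for
$r\ge3/2$. Around each centre, for $r\le3/2$, use the fields
\begin{gather*}
V=v+\beta(\hat V-V_0),\qquad
\gamma=\gamma_E+\beta(\hat\gamma-\gamma_E),\\
\Phi=\pm1/v+\beta(\hat\Phi\mp1/V_0).
\end{gather*}
For $r\le1$ these are the fields of the tunnel. At $\epsilon=0$ they
describe dust of density $\mu/(4\pi v^3)$.

On $1\le r\le5/4$, the sources $\rho$ and $p_{ij}$ are smooth functions of
$q=(\eta,\eta',\eta'')$ and of the hatted fields and their first two
derivatives. They vanish at $q=0$ for every $\epsilon$, because the hatted
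fields are source-free. Their $q$-derivatives converge uniformly as
$\epsilon\to0$. So they differ from their values at $\epsilon=0$ by
$o(1)|q|$, which is $o(1)\mu$ by (\ref{eta}). On $5/4\le r\le3/2$ the
difference is $o(1)$, and $\mu$ has a positive lower bound. Throughout
$1\le r\le3/2$ we therefore have
\[
\rho=(1+o(1))\frac{\mu}{4\pi v^3},\qquad|p_{ij}|\le o(1)\,\rho .
\]
All four energy conditions hold there for small $\epsilon$.

\emph{Step 3: the sign of the field.} At a mouth with the lower sign, put
$d\Phi=s(r)\,d(1/v)$ on $3/2\le r\le2$, where $s$ increases smoothly from
$-1$ to $1$. The form $F$ is then globally defined and closed, although
$\Phi$ may exist only locally. The metric is unchanged. The matter tensor
is thus that of the dust plus $(1-s^2)$ times a Maxwell tensor, and it
obeys all four conditions. The time $\hat t$ is common to all the pieces,
so the resulting spacetime is static. It is regular by construction.

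\emph{Step 4: achronal geodesics.} A complete achronal null geodesic
projects to a line of the optical metric that minimizes length between any
two of its points. Such a line leaves every compact set in both
directions. In a tunnel, (\ref{Vb}) and (\ref{hb}) show that the optical
metric satisfies
\[
n^{-2}V^2h\ \ge\ (1-C\epsilon)\,n^{-2}X^{-2}dx^2 .
\]
For small $\epsilon$, the optical distance from $B$ to the spheres $r=1$
therefore exceeds $1/(2n)$. A line meeting $B$ would contain a segment
longer than $1/n$ with both endpoints on these spheres. If there is only
one vertex, the endpoints are also joined through the exterior, by a path
whose length stays bounded as $\epsilon\to0$. This contradicts minimality.
Hence the NEC holds at every point of every complete achronal null
geodesic.
\end{proof}

\head{Final Remarks}

Reference \cite{RKR} aimed at a charged wormhole whose energy conditions
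fail on as small a set as possible. Theorem 1 reaches this aim in the
strongest form that topological censorship allows for a smooth metric. The
exotic matter need not cover the throat, encircle it or thread it. An
arbitrarily small and weak grain suffices, and the only other source is
the Maxwell field. Theorem 2 shows that the localization survives without
an electric field, although we do not claim that the stresses in the ball
are then small.

As in \cite{RKR,VKD}, the matter is read off from the field equations. We
have not found a field theory or a quantum state that produces the grain.
The achronal condition of Theorem 3 is one test of such a source and does
not show that one exists. The stability of these wormholes also remains
open.

\end{document}
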